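# Almost Full Pre-log from Almost No Cognition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapidoth, Shamai and Wigger showed that a generic $K$-user Gaussian interference network has the full pre-log $K$ only if every transmitter knows every message. Without cognition the pre-log is $K/2$. No scheme was known to exceed $K/2+o(K)$ when each message is known to $o(K)$ transmitters.

We prove that pre-log $(1-o(1))K$ is achievable for almost every channel matrix when each transmitter knows only $K^{o(1)}$ messages. If messages may be split, so that each bit is known to $r$ transmitters, we achieve pre-log $K/(1+\frac1r-\frac1K)$ for all $K$ and $r$. The term $\frac1r-\frac1K$ is optimal within a factor $e$. Both results use a new form of interference cancellation, in which receivers formally differentiate their signals with respect to the channel gains.

## 1. Problem and results

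### 1.1 Model

We use the model of [1]. There are $K\ge2$ single-antenna transmitters and $K$ non-cooperating single-antenna receivers, with
$$Y=HX+Z.$$
The matrix $H\in\mathbb R^{K\times K}$ is fixed and known to all. The noise is i.i.d. standard Gaussian, and each transmitter has power $P$.

Receiver $j$ wants a message $W_j$, and the messages are independent. Transmitter $k$ knows $W_j$ for $j\in\mathcal S_k$, where $k\in\mathcal S_k$. With $C_\Sigma(P)$ the sum capacity, the *pre-log* is
$$\eta(H,\{\mathcal S_k\})=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\frac12\log P}.$$
The *cooperation order* is the largest number of transmitters that know any one message.

We also consider *split messages*. Here $W_j$ consists of independent pieces $W_{j,R}$, indexed by sets $R\subseteq[K]$ with $1\le|R|\le r$. The piece $W_{j,R}$ is known to the transmitters in $R$. We write $\eta_r(H)$ for the resulting pre-log. This is the cache-aided interference channel of [7] with uncoded placement. Whole messages with cooperation order at most $r$ are a special case.

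"Almost every $H$" refers to Lebesgue measure.

### 1.2 Previous results

**Whole messages.** For generic $H$, pre-log $K$ requires $\mathcal S_k=[K]$ for all $k$ [1]. Without cognition, the pre-log is $K/2$ for almost every $H$ [2, 3].

Annapureddy, El Gamal and Veeravalli [4] assigned each message to $M$ consecutive transmitters. They achieved $(K+M-1)/2$ for $K<10$, conjectured this for all $K$, and proved a nearly matching converse for that assignment.

The same authors [5] asked whether some other assignment gives a gain proportional to $K$. Let $\tau(M)$ be the best asymptotic pre-log per user with cooperation order $M$. They proved $\tau(2)=\frac12$, $\tau(3)\le\frac58$ and, for $M\ge2$, $\tau(M)\le1-\frac1M$. They also proved that the limit is $\frac12$ whenever each message $j$ is confined to transmitters with indices within $o(K)$ of $j$.

**Split messages.** The case $r=1$ is the X channel, with pre-log $K^2/(2K-1)$ [6, 3]. Maddah-Ali and Niesen [7] achieved $18/7$ for $K=3$, $r=2$. Xu, Tao and Liu [8] achieved, per user,
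$$\max\Big\{\frac{K-r+1}{2K-2r+1},\frac rK\Big\}\quad(r\le K-2),\qquad \frac{K(K-1)}{K(K-1)+1}\quad(r=K-1).$$
Even with time sharing between values of $r$, these rates tend to $\frac12$ when $r=o(K)$. See also [9].

Some of these results are for time-varying or parallel channels. Ours hold for generic parallel channels too (Remark 5).

To our knowledge, in neither model was any scheme known to achieve $(\frac12+c)K$, for a fixed $c>0$, with each bit known to $o(K)$ transmitters. Conferencing transmitters, which exchange processed signals as in [10], are a different model.

### 1.3 New results

Let $b(n,\rho)=\sum_{i\le\rho}\binom ni$.

**Theorem 1 (whole messages).** *Let $n=\lceil\log_2K\rceil$, and let $1\le\rho\le n$ be an integer. There are explicit sets $\mathcal S_k\ni k$, independent of $H$, with $|\mathcal S_k|\le 2b(n,\rho)$ and cooperation order at most $b(n,\rho)$, such that for almost every $H$,*
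$$\eta(H,\{\mathcal S_k\})\ \ge\ \big(1-10\,e^{-\rho^2/(4n)}\big)K .$$
*In particular:*

*(a) For each $\varepsilon>0$, pre-log $(1-\varepsilon)K$ is achievable with*
$$|\mathcal S_k|\le\exp\big(O_\varepsilon(\sqrt{\log K}\,\log\log K)\big).$$
*Pre-log $(1-o(1))K$ is achievable with $|\mathcal S_k|=K^{o(1)}$.*

*(b) For each $\gamma>0$ there is $c>0$ such that, for large $K$, pre-log $K-K^{1-c}$ is achievable with $|\mathcal S_k|\le K^\gamma$.*

For $K=2^n$, the set $\mathcal S_k$ is the Hamming ball of radius $\rho$ around $k\in\{0,1\}^n$. For this assignment we show that the pre-log per user passes from $\frac12$ to $1$ exactly at the scale $\rho\asymp\sqrt n$ (Corollary 10).

**Theorem 2 (split messages).** *For all $1\le r\le K$ and almost every $H$,*
$$\frac{K}{1+\left(\frac1r-\frac1K\right)}\ \le\ \eta_r(H)\ \le\ \frac{K}{1+\frac1e\left(\frac1r-\frac1K\right)} .$$
*The lower bound is achieved by splitting each message equally among all $r$-subsets of transmitters. It is exact for $r\in\{1,K-1,K\}$.*

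So two transmitters per bit give more than $2K/3$, and $r$ transmitters per bit give more than $\frac r{r+1}K$, however large $K$ is. The lower bound recovers the known values for $r=1$ and $r=K-1$.

The achievability statements are the new results. The converses apply a known genie argument [4, 9], which we include for completeness. We do not decide whether $\tau(M)>\frac12$ for a fixed $M$ and unsplit messages.

### 1.4 Method

Zero forcing would have the transmitters send $H^{-1}m$, where $m$ holds the message symbols. They cannot compute this. Suppose they can compute a substitute whose error is a linear function of a short *syndrome*, each entry of which is known to some transmitter. Section 2 shows that it is then enough to transmit the syndrome, $K$ entries per slot. No receiver needs to learn the syndrome. Sections 3 and 4 construct substitutes with short syndromes.

We use three existing ideas:

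- Signalling with polynomials in the channel gains comes from interference alignment [2, 3]. Decoding the whole received polynomial appears in [11, 12].
- The subset sums of Section 3 are those of coded caching [13]. The quantity $\frac1r-\frac1K$ is also the communication load of coded distributed computing [14].
- Interpolating parity on the middle layers of the cube is the idea behind the Alman–Williams non-rigidity theorem [15].

## 2. Cancelling interference by differentiation

**Definition.** Let $\mathbb F$ be a field, $V$ a finite set of nodes, and $G\in\mathbb F^{V\times V}$. Suppose each node knows a specified set of entries of an array $m\in\mathbb F^{V\times T}$. A *$(T,L)$ syndrome scheme for $G$* is a pair of $\mathbb F$-linear maps
$$m\mapsto x\in\mathbb F^{V\times T},\qquad m\mapsto s\in\mathbb F^{V\times L}$$
such that:

1. row $k$ of $x$ and row $k$ of $s$ depend only on entries known to node $k$;
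2. if $s=0$, then $x=Gm$.

Let $\mathbf h=(h_{jk})$ be a $K\times K$ matrix of indeterminates, and let $\mathbb Q(\mathbf h)$ be the field of rational functions in its entries.

**Theorem 3.** *Suppose $\mathbf h^{-1}$ has a $(T,L)$ syndrome scheme over $\mathbb Q(\mathbf h)$. Associate with each entry $m(j,t)$ an independent message for receiver $j$, known to the transmitters that know this entry. Then, for almost every $H$, all $KT$ messages can be sent simultaneously, each at rate*
$$\Big(\frac1{T+L}-o(1)\Big)\tfrac12\log P\qquad(P\to\infty).$$
*In particular, the pre-log is at least $K/(1+L/T)$.*

We need one result from Diophantine approximation. Let $N_d=\binom{d+K^2}{K^2}$ be the number of monomials in the $h_{jk}$ of degree at most $d$. Let $\|p\|$ be the largest absolute value of a coefficient of a polynomial $p$.

**Lemma 4.** *For almost every $H$ and every $d\ge1$, there is $\kappa>0$ such that*
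$$|p(H)|\ge\kappa\|p\|^{-N_d}$$
*for all nonzero $p\in\mathbb Z[\mathbf h]$ of degree at most $d$.*

*Proof.* Kleinbock and Margulis [16] proved the following. Suppose $f_1,\dots,f_\nu$ are real analytic on a domain and $1,f_1,\dots,f_\nu$ are linearly independent over $\mathbb R$. Then for almost every $y$ and every $\epsilon>0$, the inequality
$$\Big|a_0+\sum_{i=1}^\nu a_if_i(y)\Big|\le\Big(\max_{i\ge1}|a_i|\Big)^{-\nu-\epsilon}$$
has only finitely many integer solutions with $(a_1,\dots,a_\nu)\ne0$.

Apply this with $\epsilon=1$ to the $N_d-1$ nonconstant monomials. Also discard the null set of $H$ at which some nonzero integer polynomial vanishes. The finitely many exceptions are then absorbed into $\kappa$. ∎

*Proof of Theorem 3.*

**Step 1: an identity.** Write $m_t,x_t$ for the columns of $m,x$, and $s_a$ for the columns of $s$. The linear map $m\mapsto m-\mathbf hx$ vanishes on the kernel of $m\mapsto s$, so it factors through $s$. Hence there are matrices $E_{t,a}\in\mathbb Q(\mathbf h)^{K\times K}$ such that, for *every* $m$,
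$$m_t=\mathbf h\,x_t+\sum_{a=1}^LE_{t,a}\,s_a. \tag{1}$$

Define derivations of $\mathbb Q(\mathbf h)$ by
$$D_{t,a}=\sum_{j,k}(E_{t,a})_{jk}\,\frac{\partial}{\partial h_{jk}},$$
and let them act entrywise on vectors and matrices. Then $D_{t,a}\mathbf h=E_{t,a}$. The product rule gives
$$D_{t,a}(\mathbf h s_a)=E_{t,a}s_a+\mathbf h\,D_{t,a}s_a .$$
Put
$$u_t=x_t-\sum_aD_{t,a}s_a .$$
Then (1) becomes
$$m(j,t)=(\mathbf h u_t)_j+\sum_{a=1}^L D_{t,a}\big((\mathbf h s_a)_j\big). \tag{2}$$

We will send the vectors $u_1,\dots,u_T,s_1,\dots,s_L$ in $T+L$ slots. Transmitter $k$ can compute the $k$-th entry of each, because the derivations act entrywise. The right side of (2) involves only the $j$-th entries of their images under $\mathbf h$. It remains to let receiver $j$ recover these entries as formal rational functions.

**Step 2: polynomial signals.** Every entry of $u_t$, $s_a$, $\mathbf hu_t$ and $\mathbf hs_a$ is a linear combination of the entries of $m$ and their first partial derivatives. The coefficients come from a fixed finite subset of $\mathbb Q(\mathbf h)$. Choose a nonzero $\Delta\in\mathbb Z[\mathbf h]$ and an integer $c$ such that $\Delta$ times each coefficient is an integer polynomial of degree at most $c$.

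Fix $\ell\ge1$ and put $N=N_{\ell+c}$. Let each $m(j,t)$ be a polynomial of degree at most $\ell$ with coefficients in $\{0,\dots,q-1\}$. This alphabet has $q^{N_\ell}$ elements.

For each $v\in\{u_t,s_a\}$, the entries of $\Delta v$ and $\Delta\mathbf hv$ are then integer polynomials of degree at most $\ell+c$ and norm at most $Cq$. Here $C$ does not depend on $q$ or $m$.

**Step 3: transmission.** Fix $H$ as in Lemma 4. In the slot for $v$, transmitter $k$ sends the real number
$$q^{N+1}(\Delta v_k)(H).$$
Its absolute value is at most $C'q^{N+2}$, with $C'$ independent of $q$ and $m$. Choose $q$ maximal subject to $C'q^{N+2}\le\sqrt P$. Then
$$\tfrac12\log P=(N+2)\log q+O(1).$$

Receiver $j$ observes $q^{N+1}p(H)$ plus unit noise, where $p=\Delta(\mathbf hv)_j$. By Lemma 4, distinct possible polynomials $p$ give points at distance at least
$$q^{N+1}\kappa(2Cq)^{-N}=\kappa(2C)^{-N}q.$$
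So nearest-point decoding recovers all $T+L$ polynomials with probability tending to $1$ as $q\to\infty$, uniformly in $m$. The receiver divides by $\Delta$ and applies (2) to obtain $m(j,1),\dots,m(j,T)$.

**Step 4: rates.** Repeat this block, using an independent random outer code with uniform symbols for each $(j,t)$. Each message then sees a memoryless channel whose symbol error probability tends to $0$ as $q\to\infty$. By Fano's inequality, its mutual information is $(1-o(1))N_\ell\log q$ per block.

The rate per channel use, divided by $\frac12\log P$, therefore tends to
$$\frac{N_\ell}{(T+L)(N_{\ell+c}+2)} .$$
Since $c$ is fixed, $N_\ell/(N_{\ell+c}+2)\to1$ as $\ell\to\infty$. ∎

**Remark 5 (parallel channels).** Consider $N=N_{\ell+c}$ parallel real or complex channels with generic matrices $H_1,\dots,H_N$. The evaluation map $p\mapsto(p(H_i))_{i\le N}$ is invertible on polynomials of degree at most $\ell+c$, because the monomials are linearly independent functions.

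Give the $m(j,t)$ Gaussian coefficients, and send $(\Delta v_k)(H_i)$ on channel $i$. By (2), each $m(j,t)$ is a fixed linear function of the noiseless outputs at receiver $j$. This is an ordinary linear beamforming scheme, with normalized pre-log $KTN_\ell/((T+L)N)$. So our lower bounds also hold in the model of [4].

## 3. Split messages

Let $V$ be a finite set, let $1\le r\le|V|+1$, and let $\mathcal Q$ be the family of $(r-1)$-subsets of $V$. For an array $y\in\mathbb F^{V\times\mathcal Q}$, define
$$c_R(y)=\sum_{i\in R}y(i,R\setminus\{i\})\qquad(R\subseteq V,\ |R|=r),$$
and
$$y^\sharp(k,Q)=\begin{cases}y(k,Q),&k\in Q,\\[2pt] -\displaystyle\sum_{i\in Q}y\big(i,(Q\cup\{k\})\setminus\{i\}\big),&k\notin Q.\end{cases}$$
For $r=2$, this keeps the diagonal of a square array and replaces the rest by its negative transpose.

**Lemma 6.**

1. *Row $k$ of $y^\sharp$ depends only on the columns $Q\ni k$ of $y$.*
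2. *Column $Q$ of $y^\sharp$ depends only on the rows $i\in Q$ of $y$.*
3. *If $c_R(y)=0$ for all $R$, then $y^\sharp=y$.*

*Proof.* Every entry of $y$ occurring in $y^\sharp(k,Q)$ has its row index in $Q$ and has a column index containing $k$. This proves 1 and 2. For $k\notin Q$ we have $y(k,Q)-y^\sharp(k,Q)=c_{Q\cup\{k\}}(y)$, which proves 3. ∎

*Proof of the lower bound in Theorem 2.* Index the columns of $m$ by pairs $(a,Q)$, where $a\in[K]$ and $Q$ is an $(r-1)$-subset of $[K]\setminus\{a\}$. Thus
$$T=K\binom{K-1}{r-1}.$$
Let column $(a,Q)$ be known to the $r$ transmitters in $Q\cup\{a\}$. Every $r$-subset occurs exactly $r$ times, so this is the equal splitting.

Put $y=\mathbf h^{-1}m$. Column $(a,Q)$ of $y$ is known to the same $r$ transmitters. Let $y^a$ be the subarray of $y$ with rows $[K]\setminus\{a\}$ and columns $(a,\cdot)$. In these columns, define $x$ as follows:

- Row $a$ of $x$ is row $a$ of $y$. Transmitter $a$ knows all these columns.
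- For $k\ne a$, row $k$ of $x$ is row $k$ of $(y^a)^\sharp$. Transmitter $k$ can compute it by Lemma 6(1).

The syndrome of transmitter $a$ consists of the $L=\binom{K-1}{r}$ values $c_R(y^a)$. If all syndromes vanish, then $x=y=\mathbf h^{-1}m$ by Lemma 6(3). Finally,
$$\frac LT=\frac{K-r}{rK}=\frac1r-\frac1K .$$
Theorem 3 gives the claim. ∎

## 4. Whole messages

In Section 3, every transmitter knows a little of every message. Now it must know nothing about most messages. The next lemma lets a node read distant data from nearby data, at the price of a short syndrome.

Let $V=\{0,1\}^n$, with addition modulo $2$ and Hamming distance. Put
$$K'=2^n,\qquad\delta=2e^{-\rho^2/(2n)}.$$
Call a $V\times V$ matrix *local* if its $(k,i)$ entry vanishes whenever $k$ and $i$ are at distance more than $\rho$. Let $\mathbb F$ have characteristic zero.

**Lemma 7.** *For each $z\in V$ there are local rational matrices $P_z$ and $C_z$, commuting with all translations of $V$, such that $\operatorname{rank}C_z\le\delta K'$ and, for all $v\in\mathbb F^V$,*
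$$C_zv=0\quad\Longrightarrow\quad(P_zv)(k)=v(k+z)\ \text{ for all }k\in V.$$

*Proof.* For $z=0$, take $P_z=I$ and $C_z=0$. Otherwise let $\nu$ be the weight of $z$. With $e_i$ the unit vectors, define
$$(Av)(k)=\sum_{i:\,z_i=1}v(k+e_i).$$
The characters $\chi_\xi(k)=(-1)^{\xi\cdot k}$ form a basis of $\mathbb F^V$. With $w(\xi)=|\{i:z_i=\xi_i=1\}|$, we have
$$A\chi_\xi=(\nu-2w(\xi))\chi_\xi,\qquad\chi_\xi(k+z)=(-1)^{w(\xi)}\chi_\xi(k).$$

Let $J$ be the set of integers $w$ with $|w-\nu/2|<\rho/2$. Then $|J|\le\rho$. Choose a rational polynomial $f$ of degree at most $\rho$ with $f(\nu-2w)=(-1)^w$ for all $w\in J$. Set
$$P_z=f(A),\qquad C_z=\prod_{w\in J}\big(A-(\nu-2w)I\big).$$
Both are polynomials of degree at most $\rho$ in $A$. They are therefore local and commute with translations.

The kernel of $C_z$ is spanned by the $\chi_\xi$ with $w(\xi)\in J$. On each of these, $P_z$ acts as translation by $z$.

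For uniform $\xi$, the variable $w(\xi)$ is binomial with parameters $\nu$ and $\frac12$. Hoeffding's inequality gives
$$\frac{\operatorname{rank}C_z}{K'}=\Pr[w(\xi)\notin J]\le2e^{-\rho^2/(2\nu)}\le\delta.\qquad∎$$

**Proposition 8.** *Suppose node $k\in V$ knows the rows of $m$ indexed within distance $\rho$ of $k$. For every $G\in\mathbb F^{V\times V}$ and every integer $2\le r\le K'$, there is a $(T,L)$ syndrome scheme for $G$ with*
$$\frac LT\le\frac1r+r\delta .$$

*Proof.* We first build a scheme in which every node sends a short packet to every node. We then remove the packets using Lemma 7.

**Stage 1: short packets.** Put $\Lambda=\binom{K'}{r-1}$. Let $m$ consist of blocks $m^a\in\mathbb F^{V\times\mathcal Q}$, one for each $a\in V$. It has $T_0=K'\Lambda$ columns. Define
$$x^a=G\,(m^a)^\sharp .$$
The syndrome of node $a$ consists of all the values $c_R(m^a)$. Its length is $\binom{K'}r\le T_0/r$. If all syndromes vanish, then $x=Gm$ by Lemma 6(3).

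By Lemma 6(2), column $Q$ of $x^a$ is a linear function of the rows $i\in Q$ of $m^a$. Hence
$$x^a(k,Q)=\sum_{i\in Q}f_{i,k,a,Q},$$
where $f_{i,k,a,Q}$ is a linear form in row $i$ of $m$.

Define the packet $\pi(i\to k)$ to consist of:

- the values $f_{i,k,a,Q}$ for all $a\in V$ and all $Q\ni i$;
- row $i$ of $m^k$.

This packet is a linear function of row $i$ of $m$. Its length is
$$K'\binom{K'-1}{r-2}+\Lambda=r\Lambda .$$
From the packets $\pi(i\to k)$, $i\in V$, node $k$ can linearly compute both its row of $x$ and its syndrome.

**Stage 2: removing the packets.** Take $K'$ copies of Stage 1 on disjoint sets of columns, indexed by $g\in V$. The total number of columns is
$$T=K'T_0=K'^2\Lambda.$$

For $g,z\in V$ and $1\le p\le r\Lambda$, define $v_{g,z,p}\in\mathbb F^V$ by
$$v_{g,z,p}(i)=\text{entry $p$ of }\pi(i\to i+z)\text{ in copy }g .$$
Coordinate $i$ of this vector depends only on row $i$ of $m$. So node $k$ can compute coordinate $k$ of its image under any local matrix.

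The packet entries that node $k$ needs are the values $v_{g,z,p}(k+z)$. It uses $(P_zv_{g,z,p})(k)$ in their place, and computes its row of $x$ and its Stage 1 syndromes from these substitutes.

We now add syndrome entries that certify the substitutes. For each $z$, choose $I_z\subseteq V$ indexing a basis of the row space of $C_z$. Then $|I_z|\le\delta K'$. Since $C_z$ commutes with translations, each translate $I_z+g$ also indexes a row basis. Node $k$ appends to its syndrome the values
$$(C_zv_{g,z,p})(k)\qquad\text{for all }(g,z,p)\text{ with }k\in I_z+g .$$

Suppose the whole syndrome vanishes. The appended entries force $C_zv_{g,z,p}=0$ for all $g,z,p$. By Lemma 7, every substitute equals the true packet entry. The computed Stage 1 outputs and syndromes are therefore the true ones. Those syndromes vanish, so $x=Gm$.

It remains to count. Each node has at most $K'T_0/r=T/r$ Stage 1 entries. For fixed $k,z,p$, exactly $|I_z|$ values of $g$ satisfy $k\in I_z+g$. So each node appends at most
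$$K'\cdot r\Lambda\cdot\delta K'=r\delta T$$
entries. ∎

*Proof of Theorem 1.* Identify the $K$ users with $K$ vertices of $V$. Each transmitter simulates its own vertex. Since $K'<2K$, we can assign the remaining vertices to distinct transmitters, which simulate them as well.

Let $\mathcal S_k$ be the set of users within distance $\rho$ of a vertex simulated by transmitter $k$. Then $k\in\mathcal S_k$ and $|\mathcal S_k|\le2b(n,\rho)$. Each message is known to at most $b(n,\rho)$ transmitters.

Put $\theta=e^{-\rho^2/(4n)}$, so that $\delta=2\theta^2$, and let $r=\lceil1/\theta\rceil$. Since $1<1/\theta\le e^{n/4}\le2^n$, we have $2\le r\le K'$ and $r\le2/\theta$. Hence
$$\frac1r+r\delta\le5\theta .$$

Apply Proposition 8 over $\mathbb Q(\mathbf h)$ to $G=\mathbf h^{-1}\oplus0$, setting the rows of $m$ at the extra vertices to zero. Each transmitter outputs its own row of $x$ and the syndromes of the at most two vertices it simulates. After padding with zeros, this is a syndrome scheme for $\mathbf h^{-1}$ with $L/T\le10\theta$.

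Transmitter $k$ uses only the rows $j\in\mathcal S_k$. Let $W_j$ consist of the $T$ messages associated with row $j$. Theorem 3 gives
$$\eta\ge\frac K{1+10\theta}\ge(1-10\theta)K .$$

For (a), use $b(n,\rho)\le(n+1)^\rho$. Take $\rho=\lceil2\sqrt{n\ln(10/\varepsilon)}\rceil$ for the first statement and $\rho=\lceil\sqrt n\ln n\rceil$ for the second. Both are at most $n$ for large $K$.

For (b), choose $0<\beta<\frac12$ with binary entropy $h_2(\beta)<\gamma$. Take $\rho=\lfloor\beta n\rfloor$ and use $b(n,\rho)\le2^{h_2(\beta)n}$. ∎

## 5. Converses

The next lemma is [4, Theorem 1], written for split messages. For almost every $H$, its hypothesis holds for all $A$ and $B$ of equal size.

**Lemma 9.** *Let $A$ be a set of transmitters and $B$ a set of receivers, with $|A|=|B|=\sigma$ and $H_{B,A}$ invertible. The total rate of the pieces $W_{j,R}$ with $j\in B$ or $R\subseteq A$ is at most $\frac\sigma2\log(1+P)+O(1)$.*

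*Proof.* Let $U_1$ be the pieces with $j\in B$. Let $U_2$ be those with $j\notin B$ and $R\subseteq A$, and let $U_3$ be the rest. Put
$$\tilde Z=Z_{B^c}-H_{B^c,A}H_{B,A}^{-1}Z_B .$$

Consider a decoder that is given $Y_B$, $\tilde Z$ and $U_3$ over a block of length $\nu$. It decodes $U_1$ from $Y_B$. The pair $(U_1,U_3)$ determines $X_{A^c}$. The decoder then computes
$$Y_{B^c}=H_{B^c,A}H_{B,A}^{-1}\big(Y_B-H_{B,A^c}X_{A^c}\big)+H_{B^c,A^c}X_{A^c}+\tilde Z$$
and decodes $U_2$.

By Fano's inequality, the total rate of $(U_1,U_2)$ is, up to a term vanishing with $\nu$, at most
$$\frac1\nu I(U_1,U_2;Y_B^\nu\mid\tilde Z^\nu,U_3)\le\frac1\nu h(Y_B^\nu)-h(Z_B\mid\tilde Z).$$
The first term is at most $\frac\sigma2\log(1+P)+O(1)$. The second is a finite constant, because $(Z_B,\tilde Z)$ is an invertible linear image of $Z$. ∎

*Proof of the remaining claims of Theorem 2.* The case $r=K$ follows from Lemma 9 with $\sigma=K$.

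Let $r<K$, let $1\le u\le K-r$, and put $\sigma=K-u$. Average Lemma 9 over independent uniform $\sigma$-sets $A$ and $B$. Each piece is counted with probability at least
$$\frac\sigma K+\frac uK\cdot\frac{\binom\sigma r}{\binom Kr},\qquad\text{where}\quad\frac{\binom\sigma r}{\binom Kr}=\prod_{i=0}^{u-1}\Big(1-\frac r{K-i}\Big).$$
Rearranging gives
$$\frac K{\eta_r}-1\ge\Big(\frac1r-\frac1K\Big)\varphi(u),\qquad\varphi(u)=\frac{ur}{K-u}\prod_{i=1}^{u-1}\Big(1-\frac r{K-i}\Big).$$
We have $\varphi(K-1)=1$ when $r=1$, and $\varphi(1)=1$ when $r=K-1$. This proves exactness in those cases.

In general take $u=\lfloor(K+1)/(r+1)\rfloor$, which lies in $[1,K-r]$. Then $ur\le K-u+1\le(u+1)r$, so
$$\lambda=\frac r{K-u+1}\in\Big[\frac1{u+1},\frac1u\Big].$$
The function $\lambda(1-\lambda)^{u-1}$ is increasing on $[0,1/u]$. Therefore
$$\varphi(u)\ge u\lambda(1-\lambda)^{u-1}\ge\Big(\frac u{u+1}\Big)^u>\frac1e.\qquad∎$$

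This upper bound also applies to whole messages. So pre-log $(1-o(1))K$ requires unbounded cooperation order, and pre-log $K-K^{1-c}$ requires cooperation order $\Omega(K^c)$ for fixed $0<c<1$. Together with Theorem 1(b), this shows that a loss of only $K^{1-\Omega(1)}$ is attainable exactly when cooperation order $K^{\Omega(1)}$ is allowed.

**Corollary 10 (a threshold).** *Let $K=2^n$, and let $\mathcal S_k$ be the Hamming ball of radius $\rho=\rho(n)\le n$ around $k$. For almost every choice of the channel matrices, as $n\to\infty$,*
$$\frac\eta K\to\frac12\quad\text{if }\frac\rho{\sqrt n}\to0,\qquad\qquad\frac\eta K\to1\quad\text{if }\frac\rho{\sqrt n}\to\infty.$$

*Proof.* The second limit follows from Theorem 1.

For the first, let $A$ be the vertices of weight at most $(n+\rho)/2$, and let $B$ be those of weight at least $(n-\rho)/2$. Complementation shows $|A|=|B|$. If $j\notin B$, then every transmitter that knows $W_j$ lies in $A$. So Lemma 9 counts all the messages, and
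$$\eta\le|A|\le\Big(\frac12+O\Big(\frac{\rho+1}{\sqrt n}\Big)\Big)K.$$
The bound $\eta\ge K/2$ holds without any cognition [3]. ∎

## 6. What remains open

Like other asymptotic alignment results, ours describe the limit $P\to\infty$ with exact channel knowledge. They make no claim about practical power levels. Two questions remain.

1. **Bounded cooperation without splitting.** Is $\tau(M)>\frac12$ for some fixed $M$? By Theorem 3, it would suffice to find syndrome schemes for $\mathbf h^{-1}$ on bounded-degree graphs with $L/T\le1-c$ for a fixed $c>0$.
2. **The exact value with splitting.** Is $\eta_r=K/(1+\frac1r-\frac1K)$ for all $r$ and almost every $H$? The first case our bounds leave open is $K=4$, $r=2$.
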